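\documentclass[oneside]{amsbook}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bsl}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[chapter]
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

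\begin{document}
\frontmatter
\title{The optimal exponent for modular symbols on arithmetic quotients of the Bruhat-Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a global field of characteristic $p$ with constant field $\F_q$, and let $\infty$ be a place of $F$. For an arithmetic subgroup $\Gamma\subset\GL_d(F)$, Kondo and Yasuda showed that modular symbols span a subgroup of finite index in the top Borel-Moore homology of the quotient of the Bruhat-Tits building by $\Gamma$. They bounded the exponent of the cokernel independently of $\Gamma$. We study the smallest such bound.

Our first result is that the cokernel has no $p$-torsion, and that it is zero if $\Gamma$ is $p'$-torsion free.

Our second result compares the smallest bound with an explicit product of cyclotomic values. The two numbers agree at every prime greater than $d/2$, they have the same prime divisors, and their ratio is bounded in terms of $d$ alone. For $d=3$ the smallest bound is $q^2+q+1$. When $\deg\infty$ is prime to $d!$, we identify the smallest bound, at all primes, with an invariant of the finite Tits building of $\F_q^d$.
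\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter{Introduction}

\section{Modular symbols in characteristic zero}
A path between two cusps defines a class in the homology of a modular curve relative to its cusps, and these classes generate that homology \cite{Manin}. Ash and Rudolph \cite{AR} extended this to subgroups of finite index of $\mathrm{SL}_d(\Z)$. Their symbols are indexed by the bases of $\Q^d$. The symbols generate the integral relative homology in degree $d-1$ when the group is torsion free. For a group with torsion one has to allow a cokernel.

\section{The theorem of Kondo and Yasuda}
Let $F$ be a global field of characteristic $p$ with constant field $\F_q$. Fix a place $\infty$, of degree $\delta$, and let $X$ be the Bruhat-Tits building of $\PGL_d(F_\infty)$. For an arithmetic subgroup $\Gamma\subset\GL_d(F)$, the apartments attached to the bases of $F^d$ span a subgroup $\MS(\Gamma)$ of the Borel-Moore homology of $\Gamma\bsl X$. We set
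\[
Q(\Gamma)=H_{d-1}^\BM(\Gamma\bsl X,\Z)/\MS(\Gamma).
\]
The main theorem of Kondo and Yasuda \cite[\S4.5]{KY} says that $Q(\Gamma)$ is finite and is killed by
\[
p^{e(d)}\prod_{i=1}^d(q_0^i-1),\qquad e(d)=(d-2)\Bigl(1+\frac{(d-1)(d-2)}2\Bigr).
\]
Here $q_0$, a power of $q$, is the least cardinality of a residue field away from $\infty$. If $\Gamma$ is $p'$-torsion free, meaning that all its torsion elements have $p$-power order, their bound is $p^{e(d)}$. They also show that $Q(\Gamma)=0$ for $d=2$. We know of no later improvement of these bounds, and of no earlier example with $Q(\Gamma)\ne0$.

\section{Our result on the exponent}
We prove that $Q(\Gamma)=0$ for every $p'$-torsion free $\Gamma$. Thus the integral statement of Ash and Rudolph holds in positive characteristic, in spite of the $p$-torsion in $\Gamma$.

For general $\Gamma$ that statement is false as soon as $d\ge3$. Let $\sE_d$ be the least positive integer which kills $Q(\Gamma)$ for all $\Gamma$. We show that $\sE_d$ equals an explicit product $\sM_d$ of cyclotomic values $\Phi_n(q)$, up to a rational factor which involves only primes at most $d/2$ and which lies in a finite set depending only on $d$. The product depends on $F$ and $\infty$ only through $q$ and $\delta$. For $\delta=1$ it is
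\[
\sM_d=\prod_{i=1}^d\frac{q^i-1}{q-1}\Bigm/\prod_{i=1}^{\fl{d/2}}(q^i+1).
\]
The following table is for $F=\F_q(t)$ and $\delta=1$. We write $\Phi_n$ for $\Phi_n(q)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
$d$ & the bound of \cite{KY} & $\sM_d$\\ \hline
3 & $p^2\Phi_1^3\Phi_2\Phi_3$ & $\Phi_3$\\ \hline
4 & $p^8\Phi_1^4\Phi_2^2\Phi_3\Phi_4$ & $\Phi_2\Phi_3$\\ \hline
5 & $p^{21}\Phi_1^5\Phi_2^2\Phi_3\Phi_4\Phi_5$ & $\Phi_2\Phi_3\Phi_5$\\ \hline
6 & $p^{44}\Phi_1^6\Phi_2^3\Phi_3^2\Phi_4\Phi_5\Phi_6$ & $\Phi_2\Phi_3^2\Phi_5$\\ \hline
\end{tabular}
\end{center}
When $\delta$ is prime to $d!$, for example when $\delta=1$, we also describe $\sE_d$ exactly in terms of the Tits building of $\F_q^d$. In this case $\sE_d$ does not depend on the curve and is given by a finite computation. The precise statement is Theorem~\ref{thm:main}.

\section{Outline of proof}
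\subsection{}
As in \cite{KY}, the group $Q(\Gamma)$ is controlled by a spectral sequence built from the homology of stabilizers. Kondo and Yasuda bound its $E^1$-terms. We use the $E^2$-terms. If every finite $\ell$-subgroup of $\Gamma$ fixes a flag of length $d-c$, then at the prime $\ell$ at most $c-1$ columns contribute. A finite $p$-group fixes a complete flag, so nothing contributes at $p$. This is done in Chapter~\ref{ch:first}.

\subsection{}
In Chapter~\ref{ch:even} we account for the factors $q^i+1$ which are missing from $\sM_d$. For abelian stabilizers, we show that two adjacent columns together cost essentially no more than one. We then compare the arithmetic quotient with small complexes of permutation modules to which this applies.

\subsection{}
The lower bounds are in Chapter~\ref{ch:lower}. Roots of unity in a constant field extension of $F$ give nonzero classes in $Q(\Gamma)$, and a product construction shows that exponents multiply when ranks add.

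\section{Remarks}
\subsection{What is not proved}
We do not obtain a closed formula for the power of a prime $\ell\le d/2$ in $\sE_d$ in general. These primes do behave differently: the equality $\sE_d=\sM_d$ can fail already for $d=4$, at $\ell=2$.

\subsection{Related work}
The reduction theory that we use is due to Quillen and Grayson \cite{Gra}, in the form given in \cite{KY}. The use of transfer is also taken from \cite{KY}. The closest work to our result at $p$ is that of B\"ockle and Chinthalagiri Venkata \cite{BC}, which extends \cite[II.2.9]{Serre} to higher rank. For principal congruence subgroups, they show that the simplices with nontrivial stabilizer form a complex homotopy equivalent to the Tits building. We do not use their theorem. The argument of Section~\ref{sec:moore} comes from the theory of endosplit resolutions and equivariant Moore spaces \cite{Rickard,Bouc,Yalcin}. The product and the projection of Steinberg modules in Section~\ref{sec:product} are known; see \cite{MNP,Reeder}.

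\chapter{Arithmetic subgroups and modular symbols}
In this chapter we fix notation, list the results of \cite{KY} that we need, and state the theorem.

\section{Arithmetic subgroups}
Let $A\subset F$ be the ring of functions regular away from $\infty$. Let $\mathcal O_\infty\subset F_\infty$ be the ring of integers and $\varpi$ a uniformizer. For an $F$-vector space $V$ of dimension $d\ge1$, we write $X=X(V)$ for the building of $\PGL(V\otimes F_\infty)$. A simplex with $j$ vertices is given by a chain of $\mathcal O_\infty$-lattices $\cL_0\supsetneq\dots\supsetneq\cL_j=\varpi\cL_0$.

For an $A$-lattice $\Lambda\subset V$ and a nonzero ideal $I\subset A$, let $\Gamma(\Lambda,I)$ be the kernel of $\GL(\Lambda)\to\GL(\Lambda/I\Lambda)$.

\begin{definition}
A subgroup $\Gamma\subset\GL(V)$ is arithmetic if $\Gamma(\Lambda,I)\subset\Gamma\subset\GL(\Lambda)$ for some $\Lambda$ and $I$.
\end{definition}

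This is equivalent to the adelic definition in \cite[\S4.1]{KY}. The stabilizer in $\Gamma$ of a simplex is finite and fixes each lattice of the chain. The group $\Gamma(\Lambda,I)$ is $p'$-torsion free if $I\neq A$. For these facts see \cite[\S\S4.1--4.3]{KY}. The fixed subcomplex $X^S$ of a finite subgroup $S\subset\Gamma$ is nonempty and convex, hence contractible.

\section{Some results of Kondo and Yasuda}\label{sec:KY}
A basis of $V$ determines an apartment, whose map to $\Gamma\bsl X$ has finite fibers. The pushforwards of the fundamental classes of these apartments span $\MS(\Gamma)$.

For a vector space $W$, let $T(W)$ be the Tits building, that is, the complex of chains of nonzero proper subspaces. Let $d\ge2$. The Harder-Narasimhan filtration defines a decreasing family of $\Gamma$-stable subcomplexes $X^{(\alpha)}\subset X$. For large $\alpha$ they have the following properties.
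\begin{enumerate}
\item[(a)] Only finitely many $\Gamma$-orbits of simplices lie outside $X^{(\alpha)}$, and
\[
H^\BM_{d-1}(\Gamma\bsl X,\Z)=\varprojlim_\alpha H_{d-1}(\Gamma\bsl X,\Gamma\bsl X^{(\alpha)};\Z)
\]
(\cite[\S7.4, \S11.8]{KY}).
\item[(b)] There is a finite dimensional $\Gamma$-poset with equivariant maps to the posets of simplices of $X^{(\alpha)}$ and of $T(V)$, both of which are homotopy equivalences. The inclusions among the $X^{(\alpha)}$ induce isomorphisms on homology (\cite[\S11.2, \S11.7]{KY}, following \cite[Lemma 1.9, Corollary 4.2]{Gra}).
\item[(c)] The subgroup $\MS(\Gamma)$ is the image of $\varprojlim_\alpha H_{d-1}(X,X^{(\alpha)};\Z)$ (\cite[\S12.1]{KY}).
\end{enumerate}

\section{Statement of Main Theorem}
We write $v_\ell$ for the $\ell$-adic valuation, and set $[i]=(q^i-1)/(q-1)$ and $[d]!=[1][2]\cdots[d]$. Recall that $\sE_d$ is the least positive integer which kills $Q(\Gamma)$ for all arithmetic $\Gamma\subset\GL_d(F)$.

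\begin{definition}
For $n\ge2$, set $b_n=2$ if $n=2$, or if $n$ is even and prime to $\delta$. Set $b_n=1$ otherwise. We define
\[
\sM_d=\prod_{n=2}^d\Phi_n(q)^{\fl{d/(b_nn)}}.
\]
We define $\sE_d^\fin$ to be the least common multiple of the exponents of the groups
\[
\Coker\bigl[\wt H_{d-2}(T(\F_q^d),\Z)\to\wt H_{d-2}(S\bsl T(\F_q^d),\Z)\bigr],
\]
where $S$ runs over the subgroups of $\GL_d(\F_q)$ of order prime to $p$.
\end{definition}

\begin{thm}\label{thm:main}
Let $F$ and $\infty$ be arbitrary, and let $d\ge1$.
\begin{enumerate}
\item If $\Gamma$ is a $p'$-torsion free arithmetic subgroup, then
\[
H^\BM_{d-1}(\Gamma\bsl X,\Z)=\MS(\Gamma).
\]
For any arithmetic subgroup $\Gamma$, the group $Q(\Gamma)$ is killed by $[d]!$. In particular it has no $p$-torsion.
\item We have $v_\ell(\sE_d)=v_\ell(\sM_d)$ for every prime $\ell>d/2$. In particular $\sE_3=q^2+q+1$.
\item The integers $\sE_d$ and $\sM_d$ have the same prime divisors, and we have $|v_\ell(\sE_d)-v_\ell(\sM_d)|\le d^2$ for every prime $\ell$.
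\item The integer $\sE_d^\fin$ divides $\sE_d$. If $\delta$ is prime to $d!$, then $\sE_d=\sE_d^\fin$.
\item If $q\equiv1\bmod4$ and $\delta$ is odd, then $v_2(\sE_4)>v_2(\sM_4)$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:proof}.

\chapter{Cellular complexes and the Tits building}
We replace the arithmetic quotient by a complex in which the flags of $V$ are visible (Proposition~\ref{prop:model}). Apart from bar constructions, all complexes are bounded.

\section{A cokernel}\label{sec:coker}
\subsection{}
For a group $G$ and a complex $K$ of $G$-modules, we set
\[
Q_k(G,K)=\Coker[H_k(K)\to H_k(K_G)],
\]
where $K_G$ denotes the coinvariants. This is functorial in the pair $(G,K)$, additive in $K$, and invariant under equivariant homotopy equivalences.

Let $G'\subset G$ have finite index. The transfer $K_G\to K_{G'}$ sends the image of a cycle of $K$ to the image of a cycle of $K$. Hence multiplication by $[G:G']$ on $Q_k(G,K)$ factors through $Q_k(G',K)$.

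\subsection{}
Let $B$ be the normalized bar resolution of $G$, and let $\cF(K)$ be the kernel of the surjection $(K\otimes B)_G\to K_G$. It is the total complex of a double complex with columns $\cF(K_i)$. So there is a spectral sequence
\begin{equation}\label{eq:ss}
E^1_{i,t}=H_t(G,K_i)\quad(t\ge1)\quad\Longrightarrow\quad H_{i+t}(\cF(K)),
\end{equation}
with $E^1_{i,0}=0$.

\begin{lem}\label{lem:F}
If $K\otimes\Z_\ell$ has no homology below degree $k$, then
\[
Q_k(G,K)\otimes\Z_\ell\cong H_{k-1}(\cF(K))\otimes\Z_\ell.
\]
\end{lem}
\begin{proof}
After tensoring with $\Z_\ell$, the homology of $(K\otimes B)_G$ is zero in degree $k-1$ and is $H_k(K)_G$ in degree $k$. The claim follows from the long exact sequence.
\end{proof}

\section{Cellular complexes}
\begin{definition}
A cellular $G$-complex is a complex $K$ of $G$-modules with a $G$-stable $\Z$-basis in each degree, such that the boundary of a basis element $\sigma$ involves only basis elements fixed by the stabilizer $G_\sigma$. It is proper if all $G_\sigma$ are finite. An equivariant chain map is cellular if the image of each $\sigma$ involves only basis elements fixed by $G_\sigma$. For a subgroup $S$, we write $K^{[S]}$ for the subcomplex spanned by the basis elements that $S$ fixes.
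\end{definition}

The chain complex $C(X)$ of the building, with invariant orientations, is a proper cellular $\Gamma$-complex. Tensor products of cellular complexes and cones of cellular maps are cellular. If $G'$ is normal in $G$, then $K_{G'}$ is a cellular $G/G'$-complex.

The next lemma is the theorem of Smith and Floyd (see \cite[Chapter III]{Bredon}).

\begin{lem}\label{lem:smith}
Let $S$ be a finite group and $N$ an acyclic cellular $S$-complex. Then $N_S$ is acyclic. If $S$ is an $\ell$-group, then $N^{[S]}\otimes\F_\ell$ is acyclic.
\end{lem}
\begin{proof}
Suppose first that $S$ has order $\ell$, and assume only that $N\otimes\F_\ell$ is acyclic. The complex $N/N^{[S]}$ is bounded and consists of free modules. So the Tate hypercohomology of $N^{[S]}\otimes\F_\ell$ equals that of $N\otimes\F_\ell$, which is zero. Since the action on $N^{[S]}$ is trivial, $N^{[S]}\otimes\F_\ell$ is acyclic. Then $(N/N^{[S]})\otimes\F_\ell$ is acyclic, hence equivariantly contractible. As $N_S$ is an extension of $(N/N^{[S]})_S$ by $N^{[S]}$, it is acyclic modulo $\ell$.

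By induction, both conclusions modulo $\ell$ hold for $\ell$-groups. For general $S$, transfer shows that $N_S\otimes\Q$ and all $N_S\otimes\F_\ell$ are acyclic. Hence $N_S$ is acyclic.
\end{proof}

\begin{lem}\label{lem:proper}
Let $\Gamma$ be arithmetic. A cellular quasi-isomorphism between proper cellular $\Gamma$-complexes induces a quasi-isomorphism on coinvariants.
\end{lem}
\begin{proof}
Let $N$ be the cone, and consider the double complex $(C(X)\otimes N)_\Gamma$. Each $(C_i(X)\otimes N)_\Gamma$ is a direct sum of complexes $N_S$ with $S$ finite, so it is acyclic by Lemma~\ref{lem:smith}. Each $(C(X)\otimes N_j)_\Gamma$ is a direct sum of complexes $C(X)_S$ with $S$ finite. By Lemma~\ref{lem:smith}, applied to the augmented complex of $X$, it is a resolution of $(N_j)_\Gamma$. Hence $N_\Gamma$ is acyclic.
\end{proof}

\section{The complex of flags}
\subsection{}
Let $W$ be a vector space of dimension $d$ over a field. Let $D_j(W)$ be the free abelian group on the flags $0=W_0\subsetneq\dots\subsetneq W_j=W$. The boundary is the alternating sum of the omissions of $W_1,\dots,W_{j-1}$. Thus $D(W)$ is the augmented chain complex of $T(W)$, with degrees raised by two. By the Solomon-Tits theorem, its only homology is the Steinberg module $\St(W)=H_d(D(W))$.

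\subsection{}
Let a finite group $S$ act linearly on $W$, and let $\rho(S,W)$ be the length of $W$ as a representation of $S$. The complex $D(W)^{[S]}$ is zero above degree $\rho(S,W)$, and it has no homology below that degree. Indeed, if $W$ is not semisimple, the poset of nonzero proper subrepresentations is contracted by $U\supset U\cap\operatorname{soc}W\subset\operatorname{soc}W$. If $W$ is semisimple, its lattice of subrepresentations is a product of lattices of subspaces over division rings, and the Solomon-Tits and K\"unneth theorems apply.

\begin{lem}\label{lem:carrier}
Let the notation be as above.
\begin{enumerate}
\item There is an $S$-equivariant map $s$ of degree one on $D(W)$ such that $\partial s+s\partial=1$ in degrees less than $\rho(S,W)$.
\item Let $L\subset D(W)$ be a subcomplex spanned by an $S$-stable set of flags. Suppose that $L^{[S']}$ has no homology below degree $\rho(S',W)$, for all $S'\subset S$. Then $L$ is an equivariant retract of $D(W)$.
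\end{enumerate}
\end{lem}
\begin{proof}
We define the maps on representatives $\sigma$ of the orbits of flags, by induction on the degree $j$. We require the value at $\sigma$ to involve only flags fixed by $S_\sigma$, so that it extends equivariantly.

For (1), the chain $\sigma-s\partial\sigma$ is a cycle of $D(W)^{[S_\sigma]}$ of degree $j<\rho(S,W)\le\rho(S_\sigma,W)$. It is therefore a boundary there, and this defines $s\sigma$.

For (2), let the retraction $f$ be the identity on $L$. For $\sigma\notin L$, the chain $f(\partial\sigma)$ is a cycle of $L^{[S_\sigma]}$ of degree $j-1<\rho(S_\sigma,W)$. It is a boundary there, and this defines $f(\sigma)$.
\end{proof}

\section{Connection with the Borel-Moore homology}
We set
\[
K(V)=C(X)\otimes D(V).
\]
This is a proper cellular $\Gamma$-complex whose only homology is $\St(V)$, in degree $d$. Let $C_\alpha$ be the chain complex of the pair $(X,X^{(\alpha)})$ with degrees raised by one. For $d=1$ we take $X^{(\alpha)}=\emptyset$, so that $C_\alpha=K(V)$.

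\begin{prop}\label{prop:model}
Let $\Gamma$ be arithmetic and let $\alpha$ be large.
\begin{enumerate}
\item For each normal arithmetic subgroup $\Gamma'\subset\Gamma$, the complexes $K(V)_{\Gamma'}$ and $(C_\alpha)_{\Gamma'}$ are joined by a zigzag of cellular quasi-isomorphisms of $\Gamma/\Gamma'$-complexes.
\item The group $H^\BM_{d-1}(\Gamma\bsl X,\Z)$ is free of finite rank. It is isomorphic to $H_d(K(V)_\Gamma)$ in such a way that $\MS(\Gamma)$ corresponds to the image of $\St(V)$. Hence $Q(\Gamma)\cong Q_d(\Gamma,K(V))$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $d\ge2$. By Section~\ref{sec:KY}(b) and barycentric subdivision, $D(V)$ is joined by cellular quasi-isomorphisms to a shift of the first complex in
\[
\operatorname{Cone}(C(X^{(\alpha)})\to\Z)\leftarrow\operatorname{Cone}(C(X^{(\alpha)})\to C(X))\to C(X,X^{(\alpha)}).
\]
These two arrows are also cellular quasi-isomorphisms, so $D(V)$ is joined to $C_\alpha$. Tensor this zigzag with $C(X)$ and append the augmentation $C(X)\otimes C_\alpha\to C_\alpha$. We obtain a zigzag of proper complexes from $K(V)$ to $C_\alpha$, and (1) follows from Lemma~\ref{lem:proper}.

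The same lemma shows that the transition maps in Section~\ref{sec:KY}(a) are isomorphisms. So the Borel-Moore homology is $H_d((C_\alpha)_\Gamma)$, the top homology of a complex of free abelian groups of finite rank. Now (2) follows from the zigzag and Section~\ref{sec:KY}(c).
\end{proof}

\chapter{On finite $\ell$-subgroups of arithmetic subgroups}\label{ch:first}
In this chapter we prove Theorem~\ref{thm:main}(1). The main step is Proposition~\ref{prop:vanish}, in which the prime $\ell$ is allowed to be $p$.

\section{A vanishing result}
\begin{prop}\label{prop:vanish}
Let $\ell$ be a prime. Suppose that $\rho(S,V)\ge d-c$ for every finite $\ell$-subgroup $S\subset\Gamma$.
\begin{enumerate}
\item Let $\Psi$ be an additive functor from $\Gamma$-modules to $\Z_\ell$-modules which commutes with direct sums. Then $\Psi(K(V))$ has no homology below degree $d-c$.
\item If $c\le1$, then $Q(\Gamma)\otimes\Z_\ell=0$.
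\end{enumerate}
\end{prop}
\begin{proof}
The complex $C_i(X)\otimes D(V)$ is a direct sum of complexes $\mathrm{Ind}_{\Gamma_\sigma}^\Gamma D(V)$. Apply Lemma~\ref{lem:carrier}(1) to a Sylow $\ell$-subgroup $S$ of $\Gamma_\sigma$, and sum the conjugates of $s$ over $\Gamma_\sigma/S$. This gives a $\Gamma_\sigma$-equivariant map $s'$ with $\partial s'+s'\partial=[\Gamma_\sigma:S]$ below degree $d-c$. The index is a unit in $\Z_\ell$. Hence $\Psi(C_i(X)\otimes D(V))$ is exact below degree $d-c$ for each $i\ge0$. This proves (1).

Take $\Psi=H_t(\Gamma,-)\otimes\Z_\ell$. If $c\le1$, then in \eqref{eq:ss} we have $E^2_{i,t}\otimes\Z_\ell=0$ for $i\le d-2$. These include all terms with $i+t=d-1$ and $t\ge1$. So (2) follows from Lemma~\ref{lem:F}.
\end{proof}

\begin{cor}\label{cor:p}
We have $Q(\Gamma)\otimes\Z_p=0$. If $\Gamma$ is $p'$-torsion free, then $Q(\Gamma)=0$.
\end{cor}
\begin{proof}
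A finite $p$-subgroup of $\GL(V)$ fixes a complete flag, and so does the trivial group. Apply Proposition~\ref{prop:vanish} with $c=0$, and recall that $Q(\Gamma)$ is finitely generated.
\end{proof}

\subsection{}\label{sec:descend}
Let $\ell\ne p$, and let $\Gamma'\subset\Gamma$ be a normal $p'$-torsion free arithmetic subgroup. Since $Q(\Gamma')=0$, we have
\[
Q(\Gamma)\cong Q_d(\Gamma/\Gamma',K(V)_{\Gamma'}).
\]
By Proposition~\ref{prop:vanish}(1), the complex $K(V)_{\Gamma'}\otimes\Z_\ell$ has no homology below degree $d$. So Lemma~\ref{lem:F} applies to it with $k=d$.

\section{Reduction at an auxiliary prime}\label{sec:aux}
\subsection{}
Let $\ell\ne p$. The field $F$ has places of every sufficiently large degree. Choose a maximal ideal $\fp\subset A$ whose degree $f$ is a prime greater than $\ell$ and $d$, and set $\kappa=A/\fp$. Since $f$ is prime to $\ell(\ell-1)$, we have $v_\ell(q^{fi}-1)=v_\ell(q^i-1)$ for all $i\ge 1$. Hence $\GL_d(\F_q)$ has index prime to $\ell$ in $\GL_d(\kappa)$.

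Let $\Lambda$ be a lattice stable under $\Gamma$. A basis of $\Lambda/\fp\Lambda$ gives a homomorphism $\pi:\Gamma\to\GL_d(\kappa)$, whose kernel is $p'$-torsion free.

\begin{definition}
Let $P\subset\GL_d(\F_q)$ be an $\ell$-subgroup. We say that $\Gamma$ has type $P$ if $\pi(\Gamma)\subset P$ for some choice of the lattice and the basis.
\end{definition}

\begin{lem}\label{lem:type}
If $\ell^e$ kills $Q(\Gamma)\otimes\Z_\ell$ for all $\Gamma$ of type $P$, then
\[
v_\ell(\sE_d)\le e+v_\ell([\GL_d(\F_q):P]).
\]
\end{lem}
\begin{proof}
Let $\Gamma$ be arbitrary. Some orbit of $\Gamma$ on $\GL_d(\kappa)/P$ has cardinality of valuation at most $v_\ell([\GL_d(\kappa):P])=v_\ell([\GL_d(\F_q):P])$. The stabilizer of a point of this orbit is arithmetic of type $P$. The claim follows by transfer.
\end{proof}

\subsection{}\label{sec:length}
Let $S$ be a finite group of order prime to $p$. A simple $\F_q[S]$-module of dimension at most $d$ has endomorphism field $\F_{q^j}$ for some $j\le d$. It remains simple over an extension $k$ of $\F_q$ whenever $\F_{q^j}\otimes_{\F_q} k$ is a field. This is the case for $k=F$ and for $k=\kappa$. It is the case for $k=\F_{q^\delta}$ if $j$ is prime to $\delta$.

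\begin{lem}\label{lem:length}
Let $\Gamma$ have type $P$, and let $S\subset\Gamma$ be a finite $\ell$-subgroup. Then $\rho(S,V)=\rho(\pi(S),\F_q^d)$. If $S$ fixes an $\mathcal O_\infty$-lattice $\cL$, then $\rho(S,\cL/\varpi\cL)=\rho(\pi(S),\F_{q^\delta}^d)$.
\end{lem}
\begin{proof}
The characteristic polynomial of an element of $S$ has coefficients in $\F_q$, because its roots are roots of unity. It is therefore unchanged by reduction at $\fp$ or at $\infty$. Let $S$ act on $\F_q^d$ through $\pi$. The theorems of Maschke and Brauer-Nesbitt give $V\cong\F_q^d\otimes F$ and $\cL/\varpi\cL\cong\F_q^d\otimes\F_{q^\delta}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Corollary~\ref{cor:p}, it remains to show that $v_\ell(\sE_d)\le v_\ell([d]!)$ for $\ell\ne p$. Let $P$ be the Sylow $\ell$-subgroup of the diagonal torus of $\GL_d(\F_q)$. Its index has valuation $v_\ell([d]!)$. If $\Gamma$ has type $P$, then $Q(\Gamma)\otimes\Z_\ell=0$ by Lemma~\ref{lem:length} and Proposition~\ref{prop:vanish}. Now apply Lemma~\ref{lem:type}.
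\end{proof}

\section{Notation}\label{sec:notation}
From now on $\ell\ne p$. Let $n\ge2$ be the least integer such that $\ell$ divides $[n]$. It is $\ell$ if $\ell$ divides $q-1$, and is the order of $q$ modulo $\ell$ otherwise. We set
\[
a=v_\ell([n]),\qquad r=\fl{d/n}.
\]
The valuation of $[i]$ is $a+v_\ell(i/n)$ if $n$ divides $i$, and is zero otherwise. Hence
\begin{equation}\label{eq:val}
v_\ell([d]!)=ar+v_\ell(r!).
\end{equation}
It also follows that, for $j\ge2$, the valuation of $\Phi_j(q)$ is $a$ if $j=n$, is $1$ if $j=n\ell^k$ with $k\ge1$, and is zero otherwise.

Let $Z$ be the Sylow $\ell$-subgroup of $\F_{q^n}^\times$. The quotient $\overline Z=Z/(Z\cap\F_q^\times)$ is cyclic of order $\ell^a$. By the minimality of $n$, every element of $Z$ outside $\F_q$ generates the field $\F_{q^n}$ over $\F_q$.

\chapter{Proof of the upper bounds}\label{ch:even}
When $b_n=2$, the term $ar$ in \eqref{eq:val} is too large. We replace it by $a\fl{r/2}$ in Proposition~\ref{prop:even}. The first two sections contain the tools.

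\section{Abelian stabilizers}
For a group $S$, let $C(S)$ be its normalized bar complex with coefficients in $\Z$. It is naturally the direct sum of $\Z$ and of its part $\overline C(S)$ in positive degrees.

\begin{lem}\label{lem:homotopy}
Let $e,u\ge1$. On the category of finite abelian groups $S$ killed by $\ell^e$, there is a natural map $h$ of degree one on $\overline C(S)$ such that
\[
\partial h+h\partial=\ell^{\,e+\fl{(u-1)/(\ell-1)}}
\]
in degrees at most $u$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the group of natural chain endomorphisms of $\overline C$, modulo those which agree in degrees at most $u$ with $\partial h+h\partial$ for some natural $h$. Let $\psi^j$ be induced by multiplication by $j$ on $S$. Put $m=\ell^e$, and consider the additive map
\[
\Z[x]/((1+x)^m-1)\to\mathcal E,\qquad(1+x)^j\mapsto\psi^j.
\]
It sends $x$ to the identity, since $\psi^0=0$ on $\overline C$.

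We claim that it kills the ideal $(x^{u+1})$. The image of $(1+x)^jx^{u+1}$ is given by the composite
\[
C(S)\to C(S^{u+2})\to C(S^{u+2})\to C(S).
\]
The first map is induced by $y\mapsto(jy,y,\dots,y)$, and the third by the sum. The second is $\prod_{i=1}^{u+1}(1-\epsilon_i)$, where $\epsilon_i$ sets the $i$-th of the last $u+1$ coordinates to zero. Under the natural Eilenberg-Zilber homotopy equivalence with $C(S)^{\otimes(u+2)}$, the second map becomes the projection onto $C(S)\otimes\overline C(S)^{\otimes(u+1)}$. This complex is zero in degrees at most $u$, which proves the claim.

It remains to show that $\ell^{\,e+\fl{(u-i)/(\ell-1)}}x^i=0$ in $\Z[x]/((1+x)^m-1,x^{u+1})$ for $1\le i\le u$; the case $i=1$ gives the lemma. (This computation is familiar from the $K$-theory of lens spaces.) We have
\[
mx^i=-\sum_{j=2}^m\binom mjx^{i+j-1},\qquad v_\ell\binom mj\ge e-v_\ell(j),\qquad j-1\ge(\ell-1)v_\ell(j).
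\]
Multiply the first relation by $\ell^{\fl{(u-i)/(\ell-1)}}$. By descending induction on $i$, each term on the right becomes zero.
\end{proof}

For $c\ge0$ we set
\[
\beta(e,c)=\fl{c/2}\bigl(e+\fl{(c-2)/(\ell-1)}\bigr).
\]
Note that $\beta(e,c)=e\fl{c/2}$ if $c\le\ell$.

\begin{prop}\label{prop:abelian}
Let $S$ be a finite abelian group killed by $\ell^e$, and let $K$ be a cellular $S$-complex. Suppose that $E^2_{i,t}=0$ for $i<k-c$ in the spectral sequence \eqref{eq:ss}. Then $H_{k-1}(\cF(K))$ is killed by $\ell^{\beta(e,c)}$.
\end{prop}
\begin{proof}
Filter $H_{k-1}(\cF(K))$ by columns. Only the columns $k-c\le i\le k-2$ contribute. There are none if $c\le1$, so let $c\ge2$. Divide these $c-1$ columns into $\fl{c/2}$ blocks, each consisting of one column or of two adjacent columns. The graded piece belonging to a block is a subquotient of the homology, in total degree $k-1$, of the complex formed by that block alone. It suffices to show that this homology is killed by $m'=\ell^{\,e+\fl{(c-2)/(\ell-1)}}$.

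For $S'\subset S$ we have $\cF(\Z[S/S'])=\ker(B_{S'}\to\Z)$, and the inclusion of $\overline C(S')$ in this complex is a quasi-isomorphism. Since $K$ is cellular, the boundary $K_i\to K_{i-1}$ is given by integral combinations of maps of $S$-sets $S/S'\to S/S''$, where $S'\subset S''$. Such a map induces $B_{S'}\to B_{S''}$, $y\mapsto gy$, for some $g\in S$. As $S$ is abelian, $g$ acts on $B$ by an $S$-linear chain map lifting the identity of $\Z$. It is therefore $S$-linearly homotopic to the identity.

Homotopic maps have isomorphic cones. So a block of two columns is quasi-isomorphic to the complex formed by two columns
\[
\bigoplus\overline C(S')\to\bigoplus\overline C(S''),
\]
where the arrow is given by integral combinations of maps induced by inclusions of groups. The map $h$ of Lemma~\ref{lem:homotopy}, for $u=c-1$, commutes with this arrow. The components of a cycle of total degree $k-1$ have degree at most $c-1$ in their columns. Applying $h$, with opposite signs on the two columns, we see that $m'$ times the cycle is a boundary. The same $h$ works for a block of one column.
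\end{proof}

\section{Comparison with finite complexes}\label{sec:moore}
\begin{definition}
Let $S\subset\GL_d(\F_q)$ be an $\ell$-subgroup. A cellular $S$-complex $L$ of finite rank is pure if, for each $S'\subset S$, the homology of $L^{[S']}\otimes\F_\ell$ vanishes outside degree $\rho(S',\F_q^d)$.
\end{definition}

For example, $D(\F_q^d)$ is pure.

\begin{lem}\label{lem:moore}
Let $N$ and $L$ be pure $S$-complexes, and suppose that the Euler characteristic of $L$ is prime to $\ell$. Then $Q_d(S,N)\otimes\Z_\ell$ is a direct summand of a direct sum of groups $Q_d(S',L)\otimes\Z_\ell$ with $S'\subset S$.
\end{lem}
\begin{proof}
We extend scalars to $\Z_\ell$. The Brauer quotient of a module $Y$ at $S'$ is
\[
Y(S')=Y^{S'}\Big/\Bigl(\ell Y^{S'}+\sum_{S''\subsetneq S'}\mathrm{tr}_{S''}^{S'}Y^{S''}\Bigr).
\]
For a permutation module, the fixed basis elements form a basis of $Y(S')$. On permutation modules of finite rank, the Brauer quotient commutes with tensor products and duals \cite{Broue}. Hence every Brauer quotient of $N\otimes L^*$ has homology only in degree zero.

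Let $Y_1\to Y_0$ be a map of permutation modules of finite rank which is surjective on all Brauer quotients. By induction on $|S'|$ and Nakayama's lemma, each $Y_1^{S'}\to Y_0^{S'}$ is surjective. Since $Y_0$ is a sum of modules $\Z_\ell[S/S']$, the map is split surjective. Its kernel is again a permutation module, by the Krull-Schmidt theorem, because the modules $\Z_\ell[S/S']$ are indecomposable.

So if the lowest term of $N\otimes L^*$ lies in negative degree, we can remove it by splitting off a contractible summand. Dually, we can remove a highest term in positive degree. Repeating this, we find that $N\otimes L^*$ is homotopy equivalent to a permutation module $\Pi$ placed in degree zero.

The composite $\Z_\ell\to L^*\otimes L\to\Z_\ell$ is the Euler characteristic of $L$, which is a unit. Hence $N$ is a direct summand of $N\otimes L^*\otimes L\simeq\Pi\otimes L$. Finally, $Q_d(S,\Z_\ell[S/S']\otimes L)=Q_d(S',L)$.
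\end{proof}

\begin{prop}\label{prop:compare}
Let $P\subset\GL_d(\F_q)$ be an $\ell$-subgroup such that $\rho(S,\F_{q^\delta}^d)=\rho(S,\F_q^d)$ for all $S\subset P$. Let $L$ be a pure $P$-complex whose Euler characteristic is prime to $\ell$. If $\Gamma$ has type $P$, then $Q(\Gamma)\otimes\Z_\ell$ is a direct summand of a direct sum of groups $Q_d(S,L)\otimes\Z_\ell$ with $S\subset P$.
\end{prop}
\begin{proof}
Let $\Gamma'=\ker\pi$ and $N=(C_\alpha)_{\Gamma'}$. This is a cellular $\pi(\Gamma)$-complex of finite rank. We have $Q(\Gamma)\cong Q_d(\pi(\Gamma),N)$ by Section~\ref{sec:descend}, Proposition~\ref{prop:model}(1) and Lemma~\ref{lem:smith}. By Lemma~\ref{lem:moore}, it suffices to show that $N$ is pure. Let $S\subset\pi(\Gamma)$ and put $\rho=\rho(S,\F_q^d)$.

A basis element of $N^{[S]}$ of degree $j$ comes from a simplex $\sigma$ with $j$ vertices such that $\pi(\Gamma_\sigma)\supset S$. A Sylow $\ell$-subgroup of $\Gamma_\sigma\cap\pi^{-1}(S)$ maps onto $S$, and it fixes a chain $\cL_0\supsetneq\dots\supsetneq\cL_j=\varpi\cL_0$. Lemma~\ref{lem:length} gives $j\le\rho$.

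By the same lemma, $V$ has length at least $\rho$ under every finite $\ell$-subgroup of $\pi^{-1}(S)$. Apply Proposition~\ref{prop:vanish}(1) to the group $\pi^{-1}(S)$ and the functor $Y\mapsto(Y_{\Gamma'})(S)$. It shows that $(K(V)_{\Gamma'})^{[S]}\otimes\F_\ell$ has no homology below degree $\rho$. By Proposition~\ref{prop:model}(1) and Lemma~\ref{lem:smith}, the same is true of $N^{[S]}\otimes\F_\ell$.
\end{proof}

\begin{cor}\label{cor:finupper}
If $\delta$ is prime to $d!$, then $\sE_d$ divides $\sE_d^\fin$.
\end{cor}
\begin{proof}
Let $\ell\ne p$, and let $P$ be a Sylow $\ell$-subgroup of $\GL_d(\F_q)$. The hypothesis on lengths holds by Section~\ref{sec:length}. Take $L=D(\F_q^d)$, whose Euler characteristic is $\pm q^{d(d-1)/2}$. The groups $Q_d(S,L)$ are among those in the definition of $\sE_d^\fin$. The claim follows from Proposition~\ref{prop:compare}, Lemma~\ref{lem:type} and Corollary~\ref{cor:p}.
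\end{proof}

\section{The case $b_n=2$}
\begin{prop}\label{prop:even}
Suppose that $b_n=2$. Then $v_\ell(\sE_d)\le a\fl{r/2}+d^2$. If moreover $r<\ell$, then $v_\ell(\sE_d)\le a\fl{r/2}$.
\end{prop}
\begin{proof}
Write $|Z|=\ell^e$. Let $P=Z^r$ act on $\F_q^d=\F_{q^n}^{\,r}\oplus\F_q^{d-nr}$, by multiplication on the first summand and trivially on the second. We first show that $\ell^{\beta(e,r)}$ kills $Q(\Gamma)\otimes\Z_\ell$ when $\Gamma$ has type $P$.

\emph{The case $n=2$.} By Lemma~\ref{lem:length}, $V$ has length at least $d-r$ under every finite $\ell$-subgroup of $\Gamma$. Put $\Gamma'=\ker\pi$, and apply Proposition~\ref{prop:vanish}(1) to the functors $Y\mapsto H_t(\pi(\Gamma),Y_{\Gamma'})$ for $t\ge1$. It shows that $K(V)_{\Gamma'}$ satisfies the hypothesis of Proposition~\ref{prop:abelian} with $k=d$ and $c=r$. We conclude by Section~\ref{sec:descend}.

\emph{The case where $n\ge4$ is even and prime to $\delta$.} Here $\ell$ does not divide $q-1$. Suppose that $S\subset P$ has nontrivial projection to exactly $j$ factors. Each of the corresponding summands $\F_{q^n}$ is simple, with endomorphism field $\F_{q^n}$. So $\rho(S,\F_q^d)=d-(n-1)j$, and the length over $\F_{q^\delta}$ is the same.

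Let $g$ generate $Z$, and let $\nu\in\Z[Z]$ be the norm element. For odd $u$, let $L_u$ be the part in degrees $0,\dots,u$ of the exact complex
\[
\cdots\to\Z[Z]\xrightarrow{\nu}\Z[Z]\xrightarrow{g-1}\Z[Z]\to\Z\to0,
\]
where $\Z$ is in degree zero. Its only homology is the augmentation ideal $J$, in degree $u$. Let $L$ be the cellular $P$-complex $L_{n-1}^{\otimes r}$, shifted so that its top degree is $d$. For $S$ as above, $L^{[S]}$ is a shift of $L_{n-1}^{\otimes(r-j)}$ with top degree $d-(n-1)j$. Hence $L$ is pure. Its Euler characteristic is $\pm(\ell^e-1)^r$. By Proposition~\ref{prop:compare}, it suffices to bound the groups $Q_d(S,L)$.

The norm map from $S$-coinvariants to $S$-invariants is injective on permutation modules, and it is bijective on the top term $\Z[P]$ of $L$. It therefore identifies $H_d(L_S)$ with $(J^{\otimes r})^S$, and $Q_d(S,L)$ with the Tate group $\widehat H^0(S,J^{\otimes r})$. The same argument applies to $L_1^{\otimes r}$, so
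\[
Q_d(S,L)\cong Q_r(S,L_1^{\otimes r}).
\]
The complex $L_1^{\otimes r}$ is zero in negative degrees. By Lemma~\ref{lem:F} and Proposition~\ref{prop:abelian} with $k=c=r$, the last group, tensored with $\Z_\ell$, is killed by $\ell^{\beta(e,r)}$.

\emph{Conclusion.} We apply Lemma~\ref{lem:type}. If $\ell$ is odd, then $\ell$ does not divide $q-1$, since $n$ is even. So $e=a$, and by \eqref{eq:val} the index of $P$ has valuation $v_\ell(r!)$. Hence $v_\ell(\sE_d)\le\beta(a,r)+v_\ell(r!)$, which gives both assertions.

Let $\ell=2$. If $q\equiv3\bmod4$, then $e=a+1$, and the index of $P$ has valuation $d-r+v_2(r!)\le d$. So $v_2(\sE_d)\le\beta(a+1,r)+d$. If $q\equiv1\bmod4$, then $a=1$ and $v_2(\sE_d)\le v_2([d]!)\le d$. In both cases the first assertion follows. For the second, we have $d\le3$. The length of $\F_q^d$ under a Sylow $2$-subgroup is then at least $d-1$; for $d=3$ this holds because $\GL_2(\F_q)\times\GL_1(\F_q)$ has odd index. Hence $v_2(\sE_d)=0$ by Proposition~\ref{prop:vanish}(2) and Lemmas~\ref{lem:type} and~\ref{lem:length}.
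\end{proof}

\chapter{Proof of the lower bounds}\label{ch:lower}
We construct arithmetic subgroups for which $Q(\Gamma)$ has large exponent. The constructions work for every $F$ and $\infty$. We then finish the proof of Theorem~\ref{thm:main}.

\section{Constant field extensions}
We keep the notation of Section~\ref{sec:notation}.

\begin{prop}\label{prop:base}
Let $b=b_n$ and $d=bn$. Then $\ell^a$ divides $\sE_d$.
\end{prop}

We give the proof in the following subsections. The passage to centralizers follows the computation of Farrell cohomology in \cite[Chapter X]{Brown}.

\subsection{}
Let $F'=F\otimes_{\F_q}\F_{q^n}$, which is a field, and let $A'=A\otimes_{\F_q}\F_{q^n}$. We regard $V=F'^{\,b}$ as an $F$-vector space with the $A$-lattice $\Lambda=A'^{\,b}$. Choose a maximal ideal $\fp\subset A$ and set
\[
\Gamma'=\Gamma(\Lambda,\fp),\qquad\Gamma=\Gamma'\rtimes Z,\qquad\Delta=\Gamma'\cap\GL_b(F').
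\]
The group $\Delta$ is the centralizer of $Z$ in $\Gamma'$. Scalars in $\F_q^\times$ act trivially on $K(V)$. So $N=K(V)_{\Gamma'}$ is a cellular $\overline Z$-complex, and $Q(\Gamma)\cong Q_d(\overline Z,N)$ by Section~\ref{sec:descend}.

\subsection{}
We claim that the stabilizer in $\overline Z$ of a basis element of $N$ is either trivial or the whole group.

Let $y$ be a basis element of $K(V)$ whose class is fixed by some $z\in Z$ outside $\F_q$. The finite group $\Gamma_y$ then contains an element $g\in\Gamma'z$, and we may replace $g$ by its $\ell$-part. Now $g$ is semisimple. Its characteristic polynomial has coefficients in $\F_q$, so by reduction modulo $\fp$ it equals that of $z$. Hence $\F_q[g]$ is a field, and reduction maps it isomorphically onto $\F_q[z]=\F_{q^n}$. The nonzero elements of $\F_q[g]$ preserve $\Lambda$, and also the lattices and subspaces which make up $y$. The element that reduces to a generator of $Z$ therefore lies in $\Gamma_y$. This proves the claim.

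Thus $N/N^{[\overline Z]}$ consists of free $\overline Z$-modules, and $\cF(N)$ is quasi-isomorphic to $N^{[\overline Z]}\otimes\overline C(\overline Z)$. The homology of $\overline C(\overline Z)$ is $\Z/\ell^a$ in odd degrees and zero in even degrees. Lemma~\ref{lem:F} gives
\begin{equation}\label{eq:cyclic}
Q(\Gamma)\otimes\Z_\ell\cong\bigoplus_{t\ge1\text{ odd}}H_{d-1-t}\bigl(N^{[\overline Z]}\otimes\Z/\ell^a\bigr).
\end{equation}

\subsection{}
Let $y$ represent a basis element of $N^{[\overline Z]}$. The group $\Gamma_y$ is an extension of $Z$ by the $p$-group $\Gamma'_y$. Its Sylow $\ell$-subgroups map isomorphically onto $Z$, and they are conjugate under $\Gamma'_y$. Their $\Gamma'$-conjugacy class is the same for $y$ and for the basis elements in its boundary. So $N^{[\overline Z]}$ is a direct sum of subcomplexes indexed by these conjugacy classes.

The summand for the class of $Z$ is the image of $K(V)^{[Z]}$. Suppose that $Z$ fixes both $y$ and $\gamma y$, where $\gamma\in\Gamma'$. After multiplying $\gamma$ by an element of $\Gamma'_y$, we may assume that it normalizes $Z$. Then $[\gamma,Z]\subset\Gamma'\cap Z=1$, so $\gamma\in\Delta$. Hence this summand is
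\[
\bigl(K(V)^{[Z]}\bigr)_\Delta=\bigl(C(X^Z)\otimes D(F'^{\,b})\bigr)_\Delta,
\]
where $D(F'^{\,b})$ is formed with $F'$-subspaces.

The complex $X^Z$ is contractible, and the stabilizers in $\Delta$ are finite $p$-groups. So $C(X^Z)\otimes\Z/\ell^a$ is a projective resolution of $\Z/\ell^a$ over $(\Z/\ell^a)[\Delta]$. By \eqref{eq:cyclic}, the group $Q(\Gamma)$ has the direct summand
\[
H_i\bigl(\Delta,\St(F'^{\,b})\otimes\Z/\ell^a\bigr)
\]
whenever $t=d-1-b-i$ is odd and positive.

\subsection{}
It remains to find such a summand with an element of order $\ell^a$.

If $n$ is odd, then $b=1$. We take $i=0$ and $t=n-2$. The summand is $\Z/\ell^a$.

If $n$ is even and $b=1$, then $n\ge4$ and $\gcd(n,\delta)>1$. We take $i=1$ and $t=n-3$. The summand is $\Delta\otimes\Z/\ell^a$. There are $\gcd(n,\delta)$ places of $F'$ above $\infty$, and $\Delta$ has finite index in $A'^\times$. By the unit theorem, $\Delta$ is finitely generated of positive rank.

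If $b=2$, we take $i=0$ and $t=2n-3$. The module $\St(F'^{\,2})$ is the kernel of $\Z[\mathbb P^1(F')]\to\Z$. The group $\Delta$ has at least two orbits on $\mathbb P^1(F')$, since it acts trivially modulo a prime above $\fp$. So the coinvariants surject onto $\Z$. This finishes the proof of Proposition~\ref{prop:base}.\qed

\section{Products}\label{sec:product}
\subsection{}\label{sec:criterion}
Write $\cH(\Gamma)=H_d(K(V)_\Gamma)$, which is free of finite rank. The complex $K(V)\otimes\Q$ consists of projective $\Q[\Gamma]$-modules, so $\St(V)_\Gamma\otimes\Q\cong\cH(\Gamma)\otimes\Q$. Hence $\MS(\Gamma)$ is the quotient of $\St(V)_\Gamma$ by its torsion.

The theory of elementary divisors gives the following criterion. A positive integer $m$ divides the exponent of $Q(\Gamma)$ if and only if there are $x\in\St(V)$ and a $\Gamma$-invariant homomorphism $\lambda:\St(V)\to\Z$ such that $\lambda(x)=1$ and the image of $x$ lies in $m\cH(\Gamma)$.

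\begin{prop}\label{prop:product}
The product $\sE_{d_1}\sE_{d_2}$ divides $\sE_{d_1+d_2}$.
\end{prop}
\begin{proof}
For $i=1,2$, let $V_i$ have dimension $d_i$, and let $\Gamma_i\subset\GL(\Lambda_i)$ be an arithmetic subgroup of $\GL(V_i)$. Let $m_i$ be the exponent of $Q(\Gamma_i)$, and choose $x_i$ and $\lambda_i$ as in the criterion. Take a nonzero ideal $I\ne A$ with $\Gamma(\Lambda_i,I)\subset\Gamma_i$ for both $i$. We set
\[
V=V_1\oplus V_2,\qquad\Lambda=\Lambda_1\oplus\Lambda_2,\qquad\Gamma=(\Gamma_1\times\Gamma_2)\,\Gamma(\Lambda,I).
\]
It suffices to show that $m_1m_2$ divides the exponent of $Q(\Gamma)$.

Shuffling flags by means of $(U_1,U_2)\mapsto U_1\oplus U_2$ gives a chain map $D(V_1)\otimes D(V_2)\to D(V)$. There is also a $\Gamma_1\times\Gamma_2$-equivariant chain map $C(X(V_1))\otimes C(X(V_2))\to C(X(V))$ which preserves augmentations. It is constructed as in Lemma~\ref{lem:carrier}, using the fact that finite subgroups have contractible fixed sets in $X(V)$. Together these maps give a pairing
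\[
\cH(\Gamma_1)\otimes\cH(\Gamma_2)\to\cH(\Gamma),
\]
compatible with the shuffle product of Steinberg modules. So the product $x\in\St(V)$ of $x_1$ and $x_2$ has image in $m_1m_2\cH(\Gamma)$.

Discarding the complete flags that do not pass through $V_1$ defines a map
\[
\mathrm{res}:\St(V)\to\St(V_1)\otimes\St(V/V_1)=\St(V_1)\otimes\St(V_2),
\]
and $\mathrm{res}(x)=x_1\otimes x_2$. The stabilizer $\Gamma_{V_1}$ acts on $V_1$ through $\Gamma_1$, and on $V/V_1$ through $\Gamma_2$. Hence
\[
\lambda(y)=\sum_{\gamma\in\Gamma_{V_1}\bsl\Gamma}(\lambda_1\otimes\lambda_2)(\mathrm{res}(\gamma y))
\]
is well defined and $\Gamma$-invariant. The sum is finite, because $\gamma$ contributes only if $\gamma^{-1}V_1$ occurs in a flag of $y$.

The subspaces occurring in $x$ have the form $U=U_1\oplus U_2$. If $U=\gamma^{-1}V_1$, then the image of $U\cap\Lambda$ in $\Lambda/I\Lambda$ is $\Lambda_1/I\Lambda_1$. Since $U_2\cap\Lambda_2$ is a direct summand of $\Lambda_2$, this forces $U_2=0$ and $U=V_1$. So only the trivial coset contributes, and $\lambda(x)=1$. The criterion now applies.
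\end{proof}

\section{The finite Tits building}
\begin{prop}\label{prop:finlower}
Let $S\subset\GL_d(\F_q)$ have order prime to $p$. Then $Q_d(S,D(\F_q^d))$ is a direct summand of $Q(\Gamma)$ for some arithmetic $\Gamma\subset\GL_d(A)$. Hence $\sE_d^\fin$ divides $\sE_d$.
\end{prop}
\begin{proof}
Take $\fp$ of prime degree greater than $d$, with residue field $\kappa$. Let $\Gamma$ be the inverse image of $S$ under $\GL_d(A)\to\GL_d(\kappa)$. We have homomorphisms $S\to\Gamma\to S$ whose composite is the identity. Consider the chain maps
\[
D(\F_q^d)\to K(F^d)\to D(F^d)\to D(\kappa^d)\to D(\F_q^d).
\]
The first is extension of scalars, tensored with the vertex $[\mathcal O_\infty^d]$. The second is the augmentation of $C(X)$. The third sends a subspace $U$ to the reduction of $U\cap A^d$ modulo $\fp$. The fourth is an $S$-equivariant retraction, which exists by Lemma~\ref{lem:carrier}(2) and Section~\ref{sec:length}. These maps are compatible with $S\to\Gamma\to S$, and their composite is the identity. The claim follows from the functoriality of $Q_d$.
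\end{proof}

For example, let $q=2$, $d=3$ and $S=\F_8^\times$. Then $T(\F_2^3)$ is a connected graph on which $S$ acts freely, and the summand is $\Z/7$.

\begin{lem}\label{lem:four}
If $q\equiv1\bmod4$, then $4$ divides $\sE_4^\fin$.
\end{lem}
\begin{proof}
The quaternion group $Q_8$ acts on the basis $1,i,j,k$ by signed permutations. Let $S\subset\GL_4(\F_q)$ consist of the monomial matrices which lie in this copy of $Q_8$ after each nonzero entry is replaced by its quadratic character. Then $S$ permutes the coordinate axes through the Klein four group. If $g\in S$ is not diagonal, it preserves two coordinate planes, and $g^2$ acts on each of them by a nonsquare scalar. So these planes are simple under $g$.

We claim that, for $S'\subset S$, the length $\rho(S',\F_q^4)$ is the number of orbits of $S'$ on the axes. The remark above settles the intransitive case, so let $S'$ be transitive. It permutes transitively the joint eigenspaces of its diagonal subgroup. If these are lines or planes, each is simple under its stabilizer, and so $\F_q^4$ is simple. Otherwise the diagonal subgroup consists of scalars. Let $x,y\in S'$ map to generators of the four group. Then $x^2$, $y^2$ and $(xy)^2$ are nonsquare scalars, and $yx=\pm xy$. But $(xy)^2=\pm x^2y^2$ is a square, since $-1$ is one. This contradiction proves the claim.

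Let $L\subset D(\F_q^4)$ be spanned by the flags of coordinate subspaces. The homology of $L^{[S']}$ lies in the degree equal to the number of orbits of $S'$ on the axes. By Lemma~\ref{lem:carrier}(2), $Q_4(S,L)$ is a direct summand of $Q_4(S,D(\F_q^4))$. The four group acts freely on the $24$ complete flags of $L$, and it fixes the generator of $H_4(L)\cong\Z$. The image of this generator in $L_S$ is therefore four times a nonzero cycle. That cycle has order $4$ in $Q_4(S,L)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Statement (1) was proved in Section~\ref{sec:aux}. In particular $p$ does not divide $\sE_d$, and it does not divide $\sM_d$ either.

Let $\ell\ne p$, let $n$, $a$, $r$ be as in Section~\ref{sec:notation}, and put $m=\fl{d/(b_nn)}$. We claim that both $v_\ell(\sE_d)$ and $v_\ell(\sM_d)$ lie between $am$ and $am+d^2$, and that both equal $am$ if $r<\ell$.

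The valuations of the cyclotomic values give $am\le v_\ell(\sM_d)\le am+v_\ell(r!)$. Propositions~\ref{prop:base} and~\ref{prop:product} give $v_\ell(\sE_d)\ge am$. If $b_n=1$, then $m=r$, and the upper bound for $v_\ell(\sE_d)$ follows from (1) and \eqref{eq:val}. If $b_n=2$, then $m=\fl{r/2}$, and the upper bound is Proposition~\ref{prop:even}. This proves the claim.

If $\ell>d/2$, then $r<\ell$. This gives (2). The inequality in (3) is immediate from the claim. If $m\ge1$, then $\ell$ divides both $\sE_d$ and $\sM_d$. If $m=0$, then $r\le1<\ell$, and $\ell$ divides neither. This gives (3).

Statement (4) follows from Proposition~\ref{prop:finlower} and Corollary~\ref{cor:finupper}. Under the hypothesis of (5), we have $\sM_4=(q+1)(q^2+q+1)\equiv2\bmod4$, whereas $4$ divides $\sE_4$ by (4) and Lemma~\ref{lem:four}. This finishes the proof.\qed

\backmatter
\end{document}
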